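\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{mainconjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainremark}{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\K{\mathbb K}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\calo{{\mathcal O}}
\newcommand\cali{{\mathcal I}}
\newcommand\cale{{\mathcal E}}
\newcommand\calm{{\mathcal M}}
\newcommand\mm{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Counterexamples to the Harbourne--Huneke conjecture\\ on initial degrees}
\author{Claude}
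\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne and Huneke conjectured that the ideal $I$ of any finite set of points in $\P^N$ satisfies
$\alpha(I^{(rN-N+1)})\geq r\alpha(I)+(r-1)(N-1)$. We disprove this for every $N\geq 2$, in every
characteristic other than $2$, by constructing points with $\alpha(I^{(N+1)})\leq 1.99\,\alpha(I)$.
In the plane we prove a weaker inequality, with $\sqrt{r^2-1}$ in place of $r$.
\end{abstract}

\section{Introduction}

A basic problem of polynomial interpolation is to decide how fast the least degree of a hypersurface
through given points must grow with the prescribed multiplicity. Let $Z\subset\P^N$ be a non-empty
finite set with homogeneous ideal $I$. We write $\alpha(mZ)=\alpha(I^{(m)})$ for the least degree of a
non-zero form vanishing to order at least $m$ at each point of $Z$. Chudnovsky \cite{Chu81} predicted
that
\begin{equation}\label{eq:chudnovsky}
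   \frac{\alpha(mZ)}{m}\geq\frac{\alpha(Z)+N-1}{N}
\end{equation}
and proved this for $N=2$. Harbourne and Huneke proposed the following sharper statement
\cite[Conjecture 4.1.8]{HarHun13}, which gives \eqref{eq:chudnovsky} as $r$ tends to infinity.

\begin{mainconjecture}[Harbourne--Huneke]
For every finite set $Z\subset\P^N$ and every $r\geq 1$,
\begin{equation}\label{eq:HH}
   \alpha\big((rN-N+1)Z\big)\geq r\,\alpha(Z)+(r-1)(N-1).
\end{equation}
\end{mainconjecture}

The Conjecture holds for complete intersections and star configurations
\cite[Corollary 4.1.7]{HarHun13}. Further configurations were treated by Bocci, Cooper and Harbourne
\cite{BCH14} and by Cooper and Hartke \cite{CooHar14}. The companion containment
$I^{(rN-N+1)}\subset I^r$ is known to fail, see \cite{DST13b} and \cite{HarSec15}, but this does not
decide \eqref{eq:HH}. For instance, the twelve points of \cite{DST13b} have $\alpha(Z)=4$ and
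$\alpha(3Z)=9$, so they satisfy it with equality. Recent work added strong evidence. H\`a and
Sivakumar \cite{HaSiv26} proved \eqref{eq:chudnovsky} for all $N$ in characteristic zero. Their
Frobenius estimate, as extended by Pokora and Szemberg \cite[Theorem 5.1]{PokSze26}, gives
\eqref{eq:HH} for \emph{all} $Z$ whenever the characteristic is $p>0$ and $r$ is a power of $p$. To
our knowledge no counterexample to \eqref{eq:HH} was known over any field.

We show that the Conjecture is false, even if the term $(r-1)(N-1)$ is dropped. We also bound the
extent of its failure in the plane.

\begin{maintheorem}
Let $\K$ be an algebraically closed field.
\begin{itemize}
\item[i)] If the characteristic of $\K$ is not $2$, then for every $N\geq 2$ there are finite sets
$Z\subset\P^N$, with $\alpha(Z)$ arbitrarily large, such that
$$\alpha\big((N+1)Z\big)\leq 1.99\cdot\alpha(Z).$$
\item[ii)] In any characteristic, for every non-empty finite $Z\subset\P^2$ and every $r\geq 2$,
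$$\alpha\big((2r-1)Z\big)+1\geq\sqrt{r^2-1}\,\big(\alpha(Z)+1\big).$$
If $\alpha(Z)\leq 2r$, then $\sqrt{r^2-1}$ can be replaced by $r$, that is, \eqref{eq:HH} holds.
\end{itemize}
\end{maintheorem}

Part i) is Corollary \ref{cor:main}, a consequence of Theorems \ref{thm:plane} and \ref{thm:space}.
Part ii) is Theorem \ref{thm:lower}.

\begin{mainremark}
Together with \cite{PokSze26}, part i) settles the case $r=2$ completely: for each $N\geq 2$, the
inequality \eqref{eq:HH} holds for all $Z$ if and only if the characteristic is $2$. It also shows
that $I^{(N+1)}$ need not lie in the integral closure of $I^2$.

All our counterexamples have $r=2$. We do not know whether \eqref{eq:HH} can fail for some $r\geq 3$.
\end{mainremark}

The field $\K$ is algebraically closed throughout. Its characteristic is assumed to be different from
$2$, except in Lemma \ref{lem:subset} and Theorem \ref{thm:lower}.

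\section{Initial degrees and pull-backs}

Let $R$ be the homogeneous coordinate ring of $\P^N$. For a finite set $Z$ with ideal $I=I(Z)$ we have
$I^{(m)}=\bigcap_{P\in Z}I(P)^m$. Once an affine chart is fixed, we identify forms of degree $e$ with
polynomials of degree at most $e$. Thus for $Z\subset\A^N$ the number $\alpha(Z)$ is the least degree
of a non-zero polynomial vanishing on $Z$. The maximal ideal of a local ring $\calo_P$ is denoted by
$\mm_P$.

The following reduction is standard, compare \cite[proof of Proposition 3.1]{HarHun13}.

\begin{lemma}\label{lem:subset}
Let $a\geq 1$ and let $Y\subset\P^N$ be a set on which no non-zero form of degree $a-1$ vanishes. Then
$Y$ contains a set $Z$ of $\binom{a-1+N}{N}$ points such that $\alpha(Z)=a$ and $I(Z)$ is generated in
degree $a$.
\end{lemma}

\begin{proof}
Evaluations at points of $Y$ span the dual space of $R_{a-1}$. Let $Z$ correspond to a basis. Then
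$H^0(\cali_Z(a-1))=H^1(\cali_Z(a-1))=0$, so $I(Z)$ is $a$--regular and is zero in degrees below $a$.
\end{proof}

Our construction rests on one small arrangement of lines.

\begin{example}[The non-Fano arrangement]\label{ex:nonfano}
In the plane with coordinates $x,y,z$ put
$$\ell_1=x+y+z,\quad \ell_2=-x+y+z,\quad \ell_3=x-y+z,\quad \ell_4=x+y-z.$$
As $2\neq 0$, any three of these forms are linearly independent. The four lines meet in the six points
$$Z_0=\{(0:1:\pm1),\ (1:0:\pm1),\ (1:\pm1:0)\},$$
and these are triple points of the curve
$$C_0=\{xyz\,\ell_1\ell_2\ell_3\ell_4=0\}.$$
The coordinate points $E_1,E_2,E_3$ are nodes of $C_0$. Each of the four lines contains three points
of $Z_0$, so no conic contains $Z_0$. By Lemma \ref{lem:subset} the ideal $I(Z_0)$ is generated by a
four-dimensional space of cubics. A basis is
$$g_0=xyz,\quad g_1=x(x^2-y^2-z^2),\quad g_2=y(y^2-x^2-z^2),\quad g_3=z(z^2-x^2-y^2).$$
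For $i=1,2,3$, the only one of these cubics which does not vanish at $E_i$ is $g_i$.
\end{example}

Call a triple $\Phi=(u,v,w)$ of ternary forms of degree $k\geq 1$ \emph{admissible} if the forms have
no common zero and the resulting finite morphism $\Phi:\P^2\to\P^2$ has invertible differential at
every point of $\Phi^{-1}(Z_0)$. Thus $\Phi$ fails to be admissible exactly when there is a point $P$
such that
\begin{equation}\label{eq:bad}
\begin{array}{l}
   \Phi(P)=0,\ \mbox{ or }\\[2pt]
   \lambda'\circ\Phi \mbox{ and }\lambda''\circ\Phi\mbox{ vanish at $P$ and have dependent
   differentials there,}
\end{array}
\end{equation}
where $\lambda',\lambda''$ are linear forms defining one of the points of $Z_0$. These are closed
conditions on the pair $(\Phi,P)$. Hence admissible triples form an open subset of $R_k^3$.

The next lemma shows how to raise the initial degree of $\Phi^{-1}(Z_0)$, which is $3k$, by adding
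points.

\begin{lemma}\label{lem:criterion}
Let $\Phi=(u,v,w)$ be an admissible triple of degree $k$. Let $T_0,\dots,T_3\subset\P^2$ be finite sets
such that
\begin{itemize}
\item[a)] $\Phi(T_i)=\{E_i\}$ for $i=1,2,3$;
\item[b)] $uvw$ vanishes at no point of $T_0$;
\item[c)] $\alpha(T_i)\geq j$ for $i=0,1,2,3$.
\end{itemize}
Then $Z=\Phi^{-1}(Z_0)\cup T_0\cup T_1\cup T_2\cup T_3$ satisfies $\alpha(Z)\geq 3k+j$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the four forms $g_i(u,v,w)$. Since $u,v,w$ is a regular sequence,
$R$ is a graded free module over $\K[u,v,w]$. As a module over this subring, $R/J$ is therefore a
direct sum of shifted copies of the coordinate ring of $Z_0$. So $R/J$ has a non-zero-divisor of
positive degree, and $J$ is saturated. It defines the scheme $\Phi^{-1}(Z_0)$, which is reduced by
admissibility. Hence $J$ is the ideal of the set $\Phi^{-1}(Z_0)$.

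A form $F$ of degree less than $3k+j$ vanishing on $Z$ can thus be written as
$$F=\sum_{i=0}^3h_i\,g_i(u,v,w)\qquad\mbox{ with }\ \deg h_i<j.$$
For $i=1,2,3$, evaluation on $T_i$ shows that $h_i$ vanishes on $T_i$, so $h_i=0$ by c). What remains
is $F=h_0\,uvw$. By b) the form $h_0$ vanishes on $T_0$, and c) gives $F=0$.
\end{proof}

\section{Points in the plane}

The curve $\Phi^*C_0$ has degree $7k$. To obtain a counterexample from Lemma \ref{lem:criterion} we
need $j>k/2$, and we need all points of the sets $T_i$ to have multiplicity at least $3$ on
$\Phi^*C_0$. We first choose a map which is highly degenerate at $252$ points. Then we deform it so
that each of these points splits into a cluster of triple points.

Finite pull-backs were applied to the containment problem by Akesseh \cite{Ake17}, and Pokora and Ro\'e
\cite{PokRoe19} used their ramification to produce curves with additional singularities. The rescaling
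in Lemma \ref{lem:deformation} below is a simple form of patchworking of singular curves, see Shustin
\cite{Shu98}. We give complete proofs of what we need.

In this section we fix an integer $n\geq 1$ and put
$$m=2n+1,\qquad k=22n+43.$$
Let $A_m$ be the space of polynomials of degree at most $m$ in $X=(X_1,X_2)$.

A \emph{model} consists of polynomials $f=(f_1,\dots,f_s)\in A_m^s$, positive integers
$\mu=(\mu_1,\dots,\mu_s)$ and a finite set $Q\subset\A^2$, such that $\ord_qf_i\geq\mu_i$ for all $i$
and all $q\in Q$. We call the model \emph{smooth} if the linear map
\begin{equation}\label{eq:differential}
   A_m^s\oplus(\K^2)^Q\longrightarrow\bigoplus_{q\in Q}\bigoplus_{i=1}^s\calo_q/\mm_q^{\mu_i},
   \qquad \big(h,(w_q)\big)\longmapsto\big(h_i+\partial_{w_q}f_i\big)_{q,i}
\end{equation}
is surjective. Here $\partial_w$ is the derivative in the direction $w$. The conditions
$\ord_qf_i\geq\mu_i$ say that certain Taylor coefficients vanish. These are polynomial equations in the
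coefficients of $f$ and the coordinates of the points, and \eqref{eq:differential} is their
differential.

\begin{lemma}\label{lem:models}
There exist
\begin{itemize}
\item[a)] a smooth model with $\mu=(2,1)$ and $\alpha(Q)\geq 2n$;
\item[b)] a smooth model with $\mu=(3)$ and $\alpha(Q)\geq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_b$ be equations of affine lines, no two parallel and no three concurrent. Let $Q$ be
the set of their intersection points $q_{ij}$, and put
$$B=L_1\cdots L_b,\qquad p_{ij}=B/(L_iL_j).$$
The polynomial $p_{ij}$ vanishes at all points of $Q$ except $q_{ij}$, where it does not vanish. So the
$\binom b2$ polynomials $p_{ij}$ form a basis of $A_{b-2}$, and $\alpha(Q)\geq b-1$.

a) Take $b=2n+1$ and $f=(B,0)$. Using the $p_{ij}$ we can prescribe the values of $h_1$ and $h_2$ on
$Q$. Since $B$ has a node at each $q\in Q$, the derivatives $\partial_{w_q}B$ fill $\mm_q/\mm_q^2$.
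Hence \eqref{eq:differential} is surjective.

b) Take $b=n+1$ and
$$f=B\cdot\sum_{i=1}^bB/L_i,$$
which has degree at most $2b-1=m$. In the local coordinates $\xi=L_i$, $\eta=L_j$ at $q_{ij}$, the
lowest order term of $f$ is a non-zero multiple of $\xi\eta(\xi+\eta)$. We check surjectivity of
\eqref{eq:differential} on the graded pieces $\bigoplus_q\mm_q^e/\mm_q^{e+1}$ for $e=0,1,2$. All
polynomials used below have degree at most $2b-2<m$.

For $e=0$ we use the $p_{ij}$. For $e=1$ we use $p_{ij}^2L_i$ and $p_{ij}^2L_j$. They give a basis of
$\mm/\mm^2$ at $q_{ij}$ and have order at least $2$ at the other points. For $e=2$, the polynomial
$p_{ij}B$ gives a non-zero multiple of $\xi\eta$ at $q_{ij}$ and has order at least $3$ at the other
points. Finally, the vector $w_{q_{ij}}$ contributes $2\xi\eta+\eta^2$ and $\xi^2+2\xi\eta$ at $q_{ij}$
and nothing elsewhere. These three quadrics span $\mm^2/\mm^3$.
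\end{proof}

Now consider points $P_1,\dots,P_{252}\in\A^2$, which we call \emph{centres}. To each centre $P_\nu$
we attach a type, a tuple $\lambda_\nu$ of $s_\nu$ linear forms in $x,y,z$, and one of the two models
of Lemma \ref{lem:models}, denoted by $(f_\nu,\mu_\nu,Q_\nu)$.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
type & number of centres & $\lambda_\nu$ & model\\
\hline\hline
$1$ & $36$ & $(y,z)$ & a)\\
$2$ & $36$ & $(x,z)$ & a)\\
$3$ & $36$ & $(x,y)$ & a)\\
\hline
$0$ & $120$ & $\ell_1$ & b)\\
$0$ & $12$ & $\ell_2$ & b)\\
$0$ & $12$ & $\ell_3$ & b)\\
\hline
\end{tabular}
\end{center}
For a centre of type $i\geq 1$, the forms $\lambda_\nu$ define the point $E_i$. Let
$$J_e:R_e^3\longrightarrow\bigoplus_{\nu}A_{m+1}^{s_\nu}$$
be the linear map which sends $\Phi$ to the parts of degree at most $m+1$ of the polynomials
$(\lambda_\nu\circ\Phi)(P_\nu+X)$. Its matrix depends polynomially on the centres, and it is defined
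also when some of them coincide.

\begin{lemma}\label{lem:centres}
For general centres the following statements hold.
\begin{itemize}
\item[i)] A non-zero polynomial has degree at least $12n$ if it has order at least $2n$ at all centres
of some type $i\geq 1$, or order at least $n$ at all centres of type $0$.
\item[ii)] The map $J_e$ is surjective for $e\geq k-2$.
\item[iii)] The kernel of $J_k$ contains an admissible triple $\Phi_0=(u_0,v_0,w_0)$ such that
$u_0v_0w_0$ vanishes at no centre of type $0$.
\end{itemize}
\end{lemma}

\begin{proof}
In ii) it is enough to treat $e=k-2$. Then i) and ii) are finitely many open conditions on the
irreducible variety $(\A^2)^{252}$, and we may check each of them at a different special position.

i) We use the specialization of Nagata \cite{Nag59}. Put $b^2$ points on a smooth curve of degree $b$.
By B\'ezout's theorem, a form of degree less than $b\mu$ with order at least $\mu$ at these points is
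divisible by the equation of the curve. By induction on $\mu$ it is zero. Apply this with
$(b,\mu)=(6,2n)$ and $(b,\mu)=(12,n)$.

ii) Let $W\subset\A^2$ be a set of $120$ points on a smooth plane curve $\Gamma$ of degree $11$. For
$i\geq 1$ there is an exact sequence
$$0\to\cali_W^{i-1}\big(11(i-1)+8\big)\to\cali_W^{i}(11i+8)\to\calo_\Gamma(11i+8)(-iW)\to 0.$$
The line bundle on the right has degree $88+i$, while $2g(\Gamma)-2=88$, so its $H^1$ vanishes. By
induction $H^1(\cali_W^i(11i+8))=0$ for all $i\geq 0$. For $i=m+2$ we have $11i+8=k-2$. Thus the Taylor
expansions up to order $m+1$ of a form of degree $k-2$ can be prescribed arbitrarily at the points of
$W$.

At each of $108$ points of $W$ place one centre of type $i\geq 1$ and one centre with
$\lambda_\nu=\ell_1$. At each of the other $12$ points place three centres, with the forms
$\ell_1,\ell_2,\ell_3$. This uses every centre once. At every point of $W$ the three linear forms which
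occur are independent. Hence $J_{k-2}$ is surjective in this position.

iii) Take distinct centres satisfying i) and ii). Let $\cale\subset\calo_{\P^2}^3$ be the subsheaf
defined by the conditions $\ord_{P_\nu}(\lambda_\nu\circ\Phi)\geq m+2$, so that
$\ker J_k=H^0(\cale(k))$. By ii) we have $H^1(\cale(k-2))=0$. Also $H^2(\cale(k-3))=0$, because
$\calo^3/\cale$ has finite length. So $\cale$ is $(k-1)$--regular and $\cale(k-1)$ is globally
generated.

Let $P\in\P^2$ be a point which is not a centre. Multiplying sections of $\cale(k-1)$ by linear forms,
we see that $H^0(\cale(k))$ surjects onto $(\calo_P/\mm_P^2)^3$. Hence each of the conditions in
\eqref{eq:bad} defines a subset of codimension $3$ in $H^0(\cale(k))$. As $P$ moves in a surface, a
general section $\Phi_0$ satisfies none of them away from the centres.

At a centre $P_\nu$, global generation shows that $\Phi_0(P_\nu)$ is a general vector in
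$\ker\lambda_\nu$. For type $i\geq 1$ it represents the point $E_i$. For type $0$ it represents a point
with $xyz\neq 0$. Neither point belongs to $Z_0$, so \eqref{eq:bad} does not hold at $P_\nu$ either.
\end{proof}

We fix such centres and such a triple $\Phi_0$, and insert a small copy of each model at its centre.

\begin{lemma}\label{lem:deformation}
There are a triple $\Phi$ of forms of degree $k$ with coefficients in $\K[[t]]$, and points
$q_\nu(t)\in\K[[t]]^2$ for all $\nu$ and $q\in Q_\nu$, such that
\begin{itemize}
\item[i)] $\Phi\equiv\Phi_0$ and $q_\nu(t)\equiv q$ modulo $t$;
\item[ii)] the components of $\lambda_\nu\circ\Phi$ have orders at least $\mu_\nu$ at each of the points
$P_\nu+t\,q_\nu(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be a linear right inverse of $J_k$. For unknown polynomials $h_\nu\in A_m^{s_\nu}$ put
$$\Phi_h=\Phi_0+\sigma\Big(\big(t^{m+1}h_\nu(X/t)\big)_\nu\Big).$$
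Since $\deg h_\nu\leq m$, the coefficients of $\Phi_h$ are polynomials in $t$ and in the coefficients
of $h$, and $\Phi_h\equiv\Phi_0$ modulo $t$. By construction $(\lambda_\nu\circ\Phi_h)(P_\nu+X)$ differs
from $t^{m+1}h_\nu(X/t)$ by terms of degree at least $m+2$ in $X$. Therefore
\begin{equation}\label{eq:rescaled}
   t^{-(m+1)}\,(\lambda_\nu\circ\Phi_h)(P_\nu+tX)=h_\nu(X)+t\,\rho_\nu(t,h,X),
\end{equation}
where $\rho_\nu$ is polynomial in all its arguments.

Introduce an unknown point $q_\nu$ for each $\nu$ and each $q\in Q_\nu$. Require the components of
\eqref{eq:rescaled} to have orders at least $\mu_\nu$ at $X=q_\nu$. This is a system of polynomial
equations over $\K[t]$. Modulo $t$ it splits into the equations of the individual models, so it has the
solution $h_\nu=f_\nu$, $q_\nu=q$. Its differential at this solution is the direct sum of the maps
\eqref{eq:differential}, hence surjective. By Hensel's lemma the solution lifts to $\K[[t]]$, and we
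take $\Phi=\Phi_h$.
\end{proof}

It remains to control curves passing through a cluster.

\begin{lemma}\label{lem:limit}
Let $F$ be a polynomial with coefficients in $\K[[t]]$ whose reduction $\overline F$ modulo $t$ is not
zero. If $F$ vanishes at $P_\nu+t\,q_\nu(t)$ for all $q\in Q_\nu$, then
$\ord_{P_\nu}\overline F\geq\alpha(Q_\nu)$.
\end{lemma}

\begin{proof}
Write $F(P_\nu+X)=\sum_\gamma c_\gamma(t)X^\gamma$, and let $t^e$ be the largest power of $t$ dividing
$$G(X)=F(P_\nu+tX)=\sum_\gamma t^{|\gamma|}c_\gamma(t)X^\gamma.$$
Then $e\leq\ord_{P_\nu}\overline F$. The reduction of $t^{-e}G$ modulo $t$ is a non-zero polynomial of
degree at most $e$ which vanishes on $Q_\nu$. Hence $\alpha(Q_\nu)\leq e$.
\end{proof}

\begin{theorem}\label{thm:plane}
For every $n\geq 1$ there are a reduced plane curve $C$ and a finite set $Z$ of points of multiplicity
at least $3$ on $C$ such that
$$\deg C=154n+301\qquad\mbox{ and }\qquad\alpha(Z)\geq 78n+129.$$
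\end{theorem}

\begin{proof}
We work first over an algebraic closure $\mathbb L$ of $\K((t))$. Let $\Phi=(u,v,w)$ be as in Lemma
\ref{lem:deformation}. It specializes to $\Phi_0$ and admissibility is open, so $\Phi$ is admissible.

Put $C=\Phi^*C_0$, a curve of degree $7k=154n+301$. As $\Phi$ is finite, each component of $C$ maps
onto one of the seven lines of $C_0$. That line contains a point of $Z_0$, over which $\Phi$ is
\'etale. Hence $C$ is reduced.

For $i=0,\dots,3$ let $T_i$ be the set of points $P_\nu+t\,q_\nu(t)$ with $P_\nu$ of type $i$ and
$q\in Q_\nu$. Let $Z=\Phi^{-1}(Z_0)\cup T_0\cup\dots\cup T_3$. The curve $C$ has multiplicity at least
$3$ along $\Phi^{-1}(Z_0)$. At a point of $T_i$ with $i\geq 1$, one of the forms $u,v,w$ has order at
least $2$ and another one vanishes. At a point of $T_0$ one of the forms $\ell_j\circ\Phi$ has order at
least $3$. Thus $C$ has multiplicity at least $3$ at every point of $Z$.

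We verify the assumptions of Lemma \ref{lem:criterion} with $j=12n$. Condition a) holds because
$\lambda_\nu$ defines $E_i$ for centres of type $i$. Condition b) holds modulo $t$ by Lemma
\ref{lem:centres} iii), hence it holds. Suppose that a non-zero polynomial $F$ of degree less than
$12n$ vanishes on some $T_i$. The points of $T_i$ are defined over $\K((t))$, so we may assume that $F$
has coefficients in $\K[[t]]$ and that $\overline F\neq 0$. By Lemmas \ref{lem:limit} and
\ref{lem:models}, at each centre of type $i$ the order of $\overline F$ is at least $2n$ if $i\geq 1$,
and at least $n$ if $i=0$. This contradicts Lemma \ref{lem:centres} i). So c) holds, and
$$\alpha(Z)\geq 3k+12n=78n+129.$$

Finally, for a fixed number of points, the pairs $(C,Z)$ with the asserted properties form a
constructible set defined over $\K$. It has a point over $\mathbb L$. Since $\K$ is algebraically
closed, it has a point over $\K$.
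\end{proof}

\begin{example}
For $n=22$, Theorem \ref{thm:plane} and Lemma \ref{lem:subset} give a set $Z$ of $\binom{1846}{2}$
points with
$$\alpha(Z)=1845\qquad\mbox{ and }\qquad\alpha(3Z)\leq 3689.$$
The Conjecture predicts $\alpha(3Z)\geq 3691$. We have not tried to minimize the size of this example.
\end{example}

\begin{remark}
The nodes of $C_0$ are what makes the construction work. Up to lower order terms, our clusters impose
$j^2$ conditions on $\Phi$ for each of the sets $T_1,T_2,T_3$, which lie over nodes, and $2j^2$
conditions for $T_0$. There are about $\frac32k^2$ parameters, so $j/k$ is limited by
$\sqrt{3/10}=0.547\dots$; our choices give $6/11=0.545\dots$ in the limit. In characteristic $2$ the
three diagonal lines of a complete quadrilateral are concurrent, and the nodes disappear.
\end{remark}

\section{Points in higher dimensions}

In this section $N\geq 3$. We fix a reduced plane curve $C$ of degree $d$, a finite set $Z$ of points
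of multiplicity at least $3$ on $C$, and an integer $a$ such that
\begin{equation}\label{eq:assumptions}
   \alpha(Z)\geq a\qquad\mbox{ and }\qquad \tfrac32a\leq d<2a.
\end{equation}
For $i=1,\dots,N-1$ let $W_i\subset D_i\subset\P^N$ be the cones over $Z\subset C$ with respect to a
general linear projection onto $\P^2$, chosen independently for each $i$. Let $D_N$ be a general
hypersurface of degree $2a-d$. We are going to study the points of multiplicity at least $N+1$ on
$$D=D_1+\dots+D_N,\qquad \deg D=(N-2)d+2a.$$

Define chains of reduced subschemes
$$X_i^0=\P^N,\quad X_i^1=D_i,\quad X_i^2=W_i,\quad X_i^3=\emptyset\qquad\mbox{ for } i<N,$$
and $X_N^0=\P^N$, $X_N^1=D_N$, $X_N^2=\emptyset$. Put
$$\big(\delta_i(0),\delta_i(1),\delta_i(2)\big)=(d,a,0)\ \mbox{ for } i<N,\qquad
  \big(\delta_N(0),\delta_N(1)\big)=(2a-d,0).$$
Below, $c=(c_1,\dots,c_j)$ denotes a sequence of length $j\leq N$ with $c_i\in\{0,1,2\}$ for $i<N$ and
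$c_N\in\{0,1\}$. We write $|c|=\sum c_i$ and
$$X^c=X_1^{c_1}\cap\dots\cap X_j^{c_j}.$$
The scheme $X^c$ is empty if $|c|>N$. Otherwise it has pure codimension $|c|$ and is generically
reduced. This follows from transversality of general translates \cite{Kle74}. Generic transversality
holds here in every characteristic, by a dimension count, because the stabilizer of a point of $\P^N$
induces all linear automorphisms of the tangent space.

\begin{lemma}\label{lem:strata}
Let $F$ be a non-zero form of degree $e$ on $\P^N$. There is a sequence $(c_1,\dots,c_N)$ such that
each initial segment $c=(c_1,\dots,c_j)$ has the following properties:
\begin{itemize}
\item[i)] $F$ is non-zero at some point of $X^c$;
\item[ii)] if $|c|\leq N-1$, then $e\geq\delta_1(c_1)+\dots+\delta_j(c_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
The ideal sheaves of the $i$--th chain filter $\calo_{\P^N}$, with quotients
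$$\calm_i^p=\cali_{X_i^{p+1}}/\cali_{X_i^p}.$$
The sheaf $\calm_i^p$ is supported on $X_i^p$ and equals $\calo_{X_i^p}$ away from $X_i^{p+1}$. It has
a resolution of length $p$ by direct sums of line bundles, in which the term of index $0$ involves only
bundles $\calo(-b)$ with $b\geq\delta_i(p)$. This is clear for $p=0$ and for $i=N$. For the other
cases take a minimal free resolution $0\to G_1\to G_0\to I(Z)\to 0$. It resolves the coordinate ring of
$Z$ in two steps. Adding to $G_1$ a summand for the equation of $C$, it resolves $I(Z)/I(C)$ in one
step. The generators of $G_0$ have degree at least $a$. Both resolutions stay exact when variables are
adjoined, which gives the claim for the cones.

Put $\calm^c=\calm_1^{c_1}\otimes\dots\otimes\calm_j^{c_j}$. The tensor product of the resolutions of
the factors is a complex of length $|c|$. It is exact away from $X^c$, since there one of the factors
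is locally split exact. We apply the acyclicity lemma \cite[Lemme I.1.8]{PesSzp73} in the following
form: on a smooth variety, a complex of vector bundles of length $l$ has no homology in positive degrees
if it has none outside a closed set of codimension at least $l$. So our complex is a resolution of
$\calm^c$. This has three consequences.
\begin{itemize}
\item[a)] The sheaf $\calm^c$ has local projective dimension at most $|c|$. By the
Auslander--Buchsbaum formula its associated points have codimension at most $|c|$, so they are generic
points of $X^c$.
\item[b)] If $|c|\leq N-1$, then $H^0(\calm^c(e))=0$ for $e<\sum\delta_i(c_i)$. Indeed, line bundles on
$\P^N$ have no cohomology in degrees $1,\dots,N-1$, so all sections of $\calm^c(e)$ lift to the term of
index $0$.
\item[c)] For $j<N$ the higher Tor sheaves of $\calm^c$ and $\calm_{j+1}^p$ vanish, since the complex
attached to $(c,p)$ is a resolution. Hence the $(j+1)$--st chain induces a filtration of $\calm^c$ with
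quotients $\calm^{(c,p)}$.
\end{itemize}

We construct the sequence inductively, together with non-zero sections $F_c$ of $\calm^c(e)$. For the
empty sequence we take $F\in H^0(\calo_{\P^N}(e))$. Given $F_c$, consider the smallest step of the
filtration in c) which contains it. The image of $F_c$ in the corresponding quotient $\calm^{(c,p)}(e)$
is not zero. We put $c_{j+1}=p$ and call this image $F_{(c,p)}$.

Now ii) follows from b). For i), note that away from $\bigcup_{i\leq j}X_i^{c_i+1}$ we have
$\calm^c=\calo_{X^c}$, and there $F_c$ is the restriction of $F$. This union meets $X^c$ in codimension
greater than $|c|$, so it contains no generic point of $X^c$. By a) the section $F_c$ is non-zero at
some generic point of $X^c$. The scheme $X^c$ is reduced at that point, so $F$ does not vanish on the
corresponding component.
\end{proof}

\begin{theorem}\label{thm:space}
Under the assumptions \eqref{eq:assumptions} there is a finite set $Z'\subset\P^N$ with
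$$\alpha(Z')=(N-1)a\qquad\mbox{ and }\qquad\alpha\big((N+1)Z'\big)\leq(N-2)d+2a.$$
\end{theorem}

\begin{proof}
Let $Y$ be the set of points of multiplicity at least $N+1$ on $D$. By Lemma \ref{lem:subset} it
suffices to show that a non-zero form $F$ vanishing on $Y$ has degree $e\geq(N-1)a$.

Let $c=(c_1,\dots,c_N)$ be the sequence given by Lemma \ref{lem:strata}. Let $s_p$ be the number of
indices $i<N$ with $c_i=p$, and put $\varepsilon=c_N$. Thus $s_0+s_1+s_2=N-1$.

If $s_2=0$, we apply part ii) of the lemma to $(c_1,\dots,c_{N-1})$ and get
$$e\geq s_0d+s_1a\geq(N-1)a.$$

Assume that $s_2\geq 1$. The multiplicity of $D$ along $X^c$ is at least $s_1+3s_2+\varepsilon$. By
part i) of the lemma $X^c$ is not contained in $Y$, so
$$s_1+3s_2+\varepsilon\leq N.$$
It follows that $|c|=s_1+2s_2+\varepsilon\leq N-1$ and that $s_0\geq 2s_2+\varepsilon-1$. Part ii) now
applies to the whole sequence and yields
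\begin{align*}
   e-(N-1)a&\geq s_0(d-a)-s_2a+(1-\varepsilon)(2a-d)\\
   &\geq(2s_2+\varepsilon-1)(d-a)-s_2a+(1-\varepsilon)(2a-d)\\
   &=(s_2+\varepsilon-1)(2d-3a).
\end{align*}
The last number is non-negative by \eqref{eq:assumptions}.
\end{proof}

\begin{corollary}\label{cor:main}
For every $N\geq 2$ there are finite sets $Z\subset\P^N$, with $\alpha(Z)$ arbitrarily large, such that
$\alpha((N+1)Z)\leq 1.99\cdot\alpha(Z)$. For the ideal $I$ of such a set, $I^{(N+1)}$ is not contained
in the integral closure of $I^2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:plane} and put $d=154n+301$, $a=78n+129$. The ratio $d/a$ tends to
$77/39<1.98$, which settles the case $N=2$. For $n\geq 22$ the assumptions \eqref{eq:assumptions} hold.
So for $N\geq 3$ Theorem \ref{thm:space} gives sets $Z'$ with
$$\frac{\alpha((N+1)Z')}{\alpha(Z')}\leq 2-\frac{N-2}{N-1}\Big(2-\frac da\Big)\leq 1+\frac{d}{2a},$$
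and the right hand side is less than $1.99$ for large $n$.

For the last claim, $I^2$ lies in the $2\alpha(Z)$--th power of the irrelevant ideal. That power is
integrally closed, and it does not contain $I^{(N+1)}$.
\end{proof}

\section{A lower bound in the plane}

For $N=2$ the Conjecture reads $\alpha((2r-1)Z)+1\geq r(\alpha(Z)+1)$, while \eqref{eq:chudnovsky}
gives the slope $r-\frac12$. We show that the slope is at least $\sqrt{r^2-1}$. The proof combines
Chudnovsky's argument, as presented in \cite[Proposition 3.1]{HarHun13}, with the intersection of each
irreducible component with one of its polars, a technique used for initial degrees in
\cite[Section 3]{DST13a}.

\begin{theorem}\label{thm:lower}
Let $\K$ have arbitrary characteristic, let $r\geq 2$ and let $Z\subset\P^2$ be a non-empty finite set.
Then
$$\alpha\big((2r-1)Z\big)+1\geq\kappa\,\big(\alpha(Z)+1\big)$$
holds with $\kappa=\sqrt{r^2-1}$. If $\alpha(Z)\leq 2r$, then it holds with $\kappa=r$.
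\end{theorem}

\begin{proof}
Put $a=\alpha(Z)$. Let $C=\sum a_jC_j$ be a divisor of degree $d$ with multiplicity at least $2r-1$
along $Z$, where the $C_j$ are distinct irreducible curves of degrees $d_j$. We prove
$d+1\geq\kappa(a+1)$ by induction on $d$. Since $\K$ is perfect, the equation of each $C_j$ has a
non-zero partial derivative.

\medskip
\noindent\textbf{Case $a_j\geq r$ for some $j$.}
Put $C'=C-rC_j$ and $Z'=Z\setminus C_j$. Suppose that $Z'\neq\emptyset$. Then
$a-d_j\leq\alpha(Z')\leq a$, and the induction hypothesis for $C'$ and $Z'$ gives
$$d+1\geq rd_j+\kappa(a-d_j+1)\geq\kappa(a+1).$$
Otherwise $Z\subset C_j$, so $d_j\geq a$. If $d_j>a$, then $d\geq r(a+1)$. If $d_j=a$, then a non-zero
partial derivative of the equation of $C_j$ cannot vanish on $Z$, so $C_j$ is smooth at some point of
$Z$. At that point $C'$ has multiplicity at least $r-1$. Hence $d\geq ra+r-1$.

\medskip
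\noindent\textbf{Case $a_j\leq r-1$ for all $j$.}
By Lemma \ref{lem:subset} we may assume that $Z$ has $\binom{a+1}{2}$ points and is cut out by curves
of degree $a$. Write $m_{jP}=\ord_PC_j$. We intersect $C_j$ with another component $C_i$, with a polar
of $C_j$, and with a curve of degree $a$ through $Z$ not containing $C_j$. B\'ezout's theorem gives
$$\sum_{P\in Z}m_{iP}m_{jP}\leq d_id_j,\qquad \sum_{P\in Z}m_{jP}(m_{jP}-1)\leq d_j(d_j-1),\qquad
  \sum_{P\in Z}m_{jP}\leq a\,d_j.$$
With $\theta=1-1/a$, the last two inequalities imply $\sum_P(m_{jP}^2-\theta m_{jP})\leq d_j^2$. Put
$m_P=\sum_ja_jm_{jP}$ and $q_P=\sum_ja_j^2m_{jP}$. Summing with the weights $a_ia_j$ we obtain
\begin{equation}\label{eq:global}
   \sum_{P\in Z}\big(m_P^2-\theta q_P\big)\leq d^2.
\end{equation}

We claim that for each $P\in Z$
\begin{equation}\label{eq:local}
   m_P^2-\theta q_P\geq(2r-1)^2-\theta\,(2r^2-4r+3).
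\end{equation}
Note that
$$(r-1)m_P-q_P=\sum_ja_j(r-1-a_j)\,m_{jP}\geq 0.$$
If $m_P=2r-1$, then this sum is at least $r-2$. That is trivial for $r=2$. For $r\geq 3$ the number
$r-1$ does not divide $m_P$, so some component through $P$ has $1\leq a_j\leq r-2$. Hence
$q_P\leq 2r^2-4r+3$, which gives \eqref{eq:local}. If $m_P\geq 2r$, then
$$m_P^2-\theta q_P\geq m_P\big(m_P-\theta(r-1)\big)\geq 4r^2-2\theta r(r-1).$$
This exceeds the right hand side of \eqref{eq:local} by $4r-1-\theta(2r-3)>0$, and the claim is proved.

Put $\beta=a+1$. As $Z$ has $a\beta/2$ points, \eqref{eq:global} and \eqref{eq:local} give
\begin{equation}\label{eq:square}
   d^2\geq(r^2-1)\beta^2-\big(2r-\tfrac52\big)\beta.
\end{equation}
For $\kappa=\sqrt{r^2-1}$ we have $\kappa\geq r-\frac12$, so the right hand side of \eqref{eq:square}
is at least $(\kappa\beta-1)^2$. This is the first assertion.

If $a\leq 2r$, then $2\leq\beta\leq 2r+1$. By \eqref{eq:square},
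$$(r\beta-2)^2-d^2\leq\beta^2-\big(2r+\tfrac52\big)\beta+4.$$
The right hand side is convex in $\beta$. At the ends of the interval it takes the negative values
$3-4r$ and $\frac52-3r$. So $d>r\beta-2$, that is, $d+1\geq r\beta$.
\end{proof}

Theorems \ref{thm:plane} and \ref{thm:lower} together locate the optimal constant for triple points,
which the Conjecture predicted to be $2$.

\begin{corollary}
In characteristic different from $2$, the infimum over all non-empty finite sets $Z\subset\P^2$
satisfies
$$\sqrt3\ \leq\ \inf_Z\frac{\alpha(3Z)+1}{\alpha(Z)+1}\ \leq\ \frac{77}{39}.$$
\end{corollary}

The exact value of this infimum remains open.

\end{document}
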